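\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\Hs{\mathcal H}
\newcommand\Con{\mathcal C}
\newcommand\Neg{\mathcal N}
\newcommand\G{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Coffman--Kundu--Wootters Inequality Beyond Qubits]{The Coffman--Kundu--Wootters Inequality Beyond Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81P42, 15A45, 15B05}

\begin{abstract}
The monogamy inequality of Coffman, Kundu, and Wootters for the squared concurrence was proved for systems of qubits by Osborne and Verstraete. It is shown here to hold for a qubit with any number of partners of any finite dimensions. In contrast, the extension to qudits conjectured by Kim, Das, and Sanders, which uses the convex-roof extended negativity, fails for a qutrit with two partners. That conjecture is therefore true exactly when the distinguished party is a qubit.

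For a distinguished party of dimension $d$, the $d$-th power of the G-concurrence is shown to be monogamous for arbitrary partners, and the exponent $d$ is shown to be optimal up to a factor of order $\log d$. Finally, a five-term state of one qubit and two qutrits shows that the squared concurrence cannot be replaced by the tangle.
\end{abstract}

\maketitle

\section{Introduction}

A quantum system cannot be strongly entangled with several others at once. The standard quantitative form of this principle is the Coffman--Kundu--Wootters (CKW) inequality
\begin{equation}\label{ckw}
\sum_{\ell=1}^n\Con(\rho_{AB_\ell})^2\,\leq\,\Con(\rho)^2 .
\end{equation}
Here $\rho$ is a state of the parties $A,B_1,\dots,B_n$, the states $\rho_{AB_\ell}$ are its marginals, and $\Con$ is the concurrence between $A$ and the remaining parties. We call $A$ the \emph{focus} and $B_1,\dots,B_n$ its \emph{partners}. All Hilbert spaces in this paper have finite dimension, and the entanglement measures are defined in \S\ref{S:prelim}.

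Inequality (\ref{ckw}) was proved for three qubits in \cite{ckw}, and for any number of qubits by Osborne and Verstraete \cite{ov}, who singled out its extension beyond qubits as an open problem. Their argument allows one partner of arbitrary dimension, but it relies on two-qubit formulas for each of the others. The inequality is false for a qutrit focus \cite{ou,kim-sanders}. For a qubit focus with two or more large partners, versions are known in which the terms on the left of (\ref{ckw}) are replaced by lower bounds \cite{ou,ou-fan-fei}. Fan, Ou, and Roychowdhury \cite{fan-ou-roy} conjectured that the CKW inequality itself persists when the partners are arbitrary groups of qubits. The first result of this paper proves this for the squared concurrence.

\begin{theorem}\label{T:qubit}
Inequality \textup{(\ref{ckw})} holds for every state on $\C^2\otimes\Hs_{B_1}\otimes\cdots\otimes\Hs_{B_n}$, whatever the number and the dimensions of the partners.
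\end{theorem}

To accommodate a larger focus, Kim, Das, and Sanders \cite{kds} proposed the convex-roof extended negativity $\Neg$, which equals $\Con$ when the focus is a qubit. They conjectured that
\begin{equation}\label{kds}
\sum_{\ell=1}^n\Neg(\rho_{AB_\ell})^2\,\leq\,\Neg(\rho)^2
\end{equation}
in all dimensions. They verified (\ref{kds}) for the counterexamples to (\ref{ckw}) in \cite{ou,kim-sanders}, and for partially coherent superpositions of generalised W states with the vacuum. The next theorem disproves the conjecture and determines the dimensions of the focus for which it is valid.

\begin{theorem}\label{T:qutrit}
Inequality \textup{(\ref{kds})} fails for a pure state on $\C^3\otimes\C^8\otimes\C^8$. Hence, for $d\geq2$, inequality \textup{(\ref{kds})} holds for all states with a $d$-dimensional focus if and only if $d=2$.
\end{theorem}

The convex roof matters here. For the ordinary negativity, the analogue of (\ref{kds}) for tripartite pure states was conjectured by He and Vidal \cite{he-vidal}, and it has recently been proved in all dimensions by Lyu \cite{lyu}.

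Theorem \ref{T:qubit} does extend to every focus if one uses Gour's G-concurrence $\G$ \cite{gour}, which also equals $\Con$ when $d=2$.

\begin{theorem}\label{T:G}
If $d\geq 2$ and $\rho$ is a state on $\C^d\otimes\Hs_{B_1}\otimes\cdots\otimes\Hs_{B_n}$, then
\begin{equation}\label{gmono}
\sum_{\ell=1}^n\G(\rho_{AB_\ell})^d\,\leq\,\G(\rho)^d .
\end{equation}
For all sufficiently large $d$, the exponent $d$ cannot be replaced by any positive number smaller than $d/(400\log d)$.
\end{theorem}

Gour and Guo \cite{gour-guo} proved a qualitative form of monogamy for $\G$ on $\C^d\otimes\C^d\otimes\C^m$. The case of (\ref{gmono}) in which $\rho$ is a pure state of three $d$-level systems is treated by Nandi \cite{nandi}, who asks for a multipartite inequality and for the least possible exponent. What is new in Theorem \ref{T:G} is that the number and the dimensions of the partners are unrestricted, together with the lower bound on the exponent.

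Osborne and Verstraete work with the tangle $\tau$, which is the convex roof of the squared concurrence. It equals $\Con^2$ on two-qubit states, but can be larger on other states. The conjecture in \cite{fan-ou-roy} may therefore also be read as a stronger statement about $\tau$, and that statement is false.

\begin{theorem}\label{T:tangle}
There is a pure state $\rho$ on $\C^2\otimes\C^3\otimes\C^3$ for which
\[
\tau(\rho_{AB})=\tau(\rho_{AC})=\tfrac12\quad\mbox{and}\quad\tau(\rho)=\tfrac{24}{25}.
\]
\end{theorem}

A failure of the tangle inequality beyond qubits is mentioned, without an example, in \cite{ov}. The examples in \cite{ou,kim-sanders} have a qutrit focus.

Inequalities (\ref{ckw}) and (\ref{gmono}) are proved in \S\ref{S:main}, where the separability of positive $2\times2$ block Toeplitz matrices and the Fuchs--Caves measurement take the place of the two-qubit formulas. Theorem \ref{T:qutrit} is proved in \S\ref{S:qutrit}, the bound on the exponent in \S\ref{S:exponent}, and Theorem \ref{T:tangle} in \S\ref{S:tangle}.

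\section{Preliminaries}\label{S:prelim}

\subsection{Terminology}
Positive matrices are positive semidefinite, and a \emph{state} is a positive matrix of trace one. Inner products are linear in the second variable, and logarithms are natural. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$. The matrix with columns $x_1,\dots,x_k$ is written $[x_1,\dots,x_k]$. Exterior products are normalised by $\|x\wedge y\|^2=\|x\|^2\|y\|^2-|\langle x,y\rangle|^2$.

The focus is $\C^d$, with orthonormal basis $e_0,\dots,e_{d-1}$. The reduced matrix of a vector $\xi=\sum_a e_a\otimes x_a\in\C^d\otimes\Hs$ is
\[
\xi_A=\big[\langle x_b,x_a\rangle\big]_{a,b=0}^{d-1}.
\]
Its nonzero eigenvalues are the squares of the nonzero singular values of $[x_0,\dots,x_{d-1}]$.

\subsection{Convex roofs}
Let $h$ be a nonnegative function on the positive $d\times d$ matrices that is unitarily invariant and homogeneous of degree one. Its \emph{convex roof} at a positive operator $\rho$ on $\C^d\otimes\Hs$ is
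\[
E_h(\rho)=\inf\Big\{\sum_j h\big((\xi_j)_A\big)\ \Big|\ \rho=\sum_j\xi_j\xi_j^*\Big\},
\]
where the sums are finite. It is immediate that $E_h$ is homogeneous and subadditive, and that $E_h(\xi\xi^*)=h(\xi_A)$. By homogeneity, states need not be normalised in the inequalities above. The four measures of the introduction are the convex roofs of the following functions:
\[
\begin{array}{llll}
\Con: & h(\sigma)=2\sqrt{\det\sigma}\quad(d=2), \qquad& \Neg: & h(\sigma)=(\tr\sqrt\sigma)^2-\tr\sigma,\\[4pt]
\tau: & h(\sigma)=4\det\sigma/\tr\sigma\quad(d=2), \qquad& \G: & h(\sigma)=d\,(\det\sigma)^{1/d}.
\end{array}
\]
In each case $h(0)=0$. If $d=2$, then $\Con=\Neg=\G$.

\subsection{Tripartite vectors as tuples of matrices}
Fix orthonormal bases of $\Hs_B$ and $\Hs_C$. A vector $\psi\in\C^d\otimes\Hs_B\otimes\Hs_C$ is identified with the tuple of matrices $M_a:\Hs_C\to\Hs_B$ for which
\[
\psi=\sum_{a,i,j}M_a(i,j)\,e_a\otimes e_i\otimes e_j .
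\]
If $\rho=\psi\psi^*$, then $\psi_A=[\tr M_aM_b^*]_{a,b}$ and $\rho_{AB}=[M_aM_b^*]_{a,b}$. Exchanging $B$ and $C$ replaces each $M_a$ by its transpose $M_a^t$. For $w\in\Hs_C$ and $v\in\Hs_B$, put
\[
\xi(w)=\sum_a e_a\otimes M_aw,\qquad \eta(v)=\sum_a e_a\otimes M_a^tv .
\]
For orthonormal bases $\{w_j\}$ and $\{v_k\}$ we have
\begin{equation}\label{decomp}
\rho_{AB}=\sum_j\xi(w_j)\xi(w_j)^*,\qquad\rho_{AC}=\sum_k\eta(v_k)\eta(v_k)^* .
\end{equation}
These decompositions give upper bounds for convex roofs. Lower bounds come from the following standard consequence of the description of ensembles in \cite{hjw}.

\begin{lemma}\label{L:lower}
If $Q$ is a hermitian matrix such that $h(\xi(w)_A)\geq\langle w,Qw\rangle$ for all $w\in\Hs_C$, then $E_h(\rho_{AB})\geq\tr Q$.
\end{lemma}

\begin{proof}
Let $M$ be the linear map $w\mapsto\xi(w)$, so that $MM^*=\rho_{AB}$. Given $\rho_{AB}=\sum_j\xi_j\xi_j^*$, put $w_j=M^+\xi_j$, where $M^+$ is the Moore--Penrose inverse. Then $\xi(w_j)=\xi_j$, and $\sum_jw_jw_j^*$ is the projection onto $(\ker M)^\perp$. Append an orthonormal basis of $\ker M$ to the list of the $w_j$; this only appends zero vectors to the list of the $\xi_j$. Now $\sum_jw_jw_j^*=1$, and so $\sum_jh((\xi_j)_A)\geq\sum_j\langle w_j,Qw_j\rangle=\tr Q$.
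\end{proof}

\section{The Monogamy Inequality}\label{S:main}

Let $\psi$ be given by the matrices $M_0,\dots,M_{d-1}$, and put
\[
p_a=\|M_a\|_2^2,\qquad f=\|M_0M_1^*\|_1\leq\sqrt{p_0p_1}.
\]
For a $d\times d$ matrix $\sigma$, let $\sigma^\circ$ denote its leading $2\times2$ principal submatrix. The proof consists in choosing one basis for each partner so that the resulting bounds, both expressed through $f$, are complementary.

The basis of $\Hs_C$ is the measurement of Fuchs and Caves \cite{fuchs-caves}. Their argument is included for completeness.

\begin{lemma}\label{L:fc}
There is an orthonormal basis $\{w_j\}$ of $\Hs_C$ such that
\[
\sum_j\sqrt{\det\xi(w_j)_A^\circ}\,\leq\, f .
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$, put $P=M_0^*M_0+\varepsilon1$ and $Q=M_1^*M_1+\varepsilon1$. The positive matrix
\[
R=P^{-1/2}\big(P^{1/2}QP^{1/2}\big)^{1/2}P^{-1/2}
\]
satisfies $RPR=Q$. If $\{w_j\}$ is an orthonormal basis with $Rw_j=r_jw_j$, then $\langle w_j,Qw_j\rangle=r_j^2\langle w_j,Pw_j\rangle$. Thus,
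\[
\sum_j\sqrt{\langle w_j,Pw_j\rangle\langle w_j,Qw_j\rangle}=\tr(RP)=\|P^{1/2}Q^{1/2}\|_1 .
\]
Let $\varepsilon\to0$ along a sequence for which the bases converge. The limiting basis satisfies
\[
\sum_j\|M_0w_j\|\,\|M_1w_j\|=\big\|\,|M_0|\,|M_1|\,\big\|_1=f,
\]
where the last equality follows from the polar decompositions of $M_0$ and $M_1$. It remains to note that $\det\xi(w)_A^\circ\leq\|M_0w\|^2\|M_1w\|^2$.
\end{proof}

The basis of $\Hs_B$ comes from a positive block Toeplitz matrix. If $u=\sum_kz_ky_ky_k^*$ is a spectral decomposition of a unitary matrix and $0\leq r\leq1$, then
\begin{equation}\label{toeplitz}
\begin{bmatrix}1&-ru\\-ru^*&1\end{bmatrix}=\sum_kT_k\otimes y_ky_k^*,
\qquad
T_k=\begin{bmatrix}1&-rz_k\\-r\bar z_k&1\end{bmatrix}.
\end{equation}
This is the simplest case of Gurvits' theorem that a positive block Toeplitz matrix is separable, with Toeplitz matrices as the first tensor factors; see \cite{gurvits-barnum} and \cite[\S7]{farenick}. What matters below is that all the $T_k$ have the same determinant. The same basis occurs in the theory of quantum erasure \cite{englert-bergou}.

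\begin{lemma}\label{L:toeplitz}
There is an orthonormal basis $\{v_k\}$ of $\Hs_B$ such that
\[
\sum_k\sqrt{\det\eta(v_k)_A^\circ}\,\leq\,\sqrt{p_0p_1-f^2}.
\]
\end{lemma}

\begin{proof}
Both sides vanish if $p_0p_1=0$, so assume that $p_0p_1>0$. Choose a unitary $u=\sum_kz_ky_ky_k^*$ with $\tr(u^*M_0M_1^*)=f$. Put $v_k=\bar y_k$ and $\sigma_k=\eta(v_k)_A^\circ$. The $(0,1)$-entry of $\sigma_k$ is $\langle y_k,M_0M_1^*y_k\rangle$. Hence,
\[
\sum_k\sigma_k(0,0)=p_0,\qquad\sum_k\sigma_k(1,1)=p_1,\qquad\sum_k\bar z_k\,\sigma_k(0,1)=f .
\]
Let $D=\diag(p_0^{-1/2},p_1^{-1/2})$ and $r_0=f/\sqrt{p_0p_1}$. Positive $2\times2$ matrices satisfy $2\sqrt{\det T\det S}\leq\tr(TS)$. Applying this to $T_k$ from (\ref{toeplitz}) and $D\sigma_kD$, and summing over $k$, gives
\[
\frac{2\sqrt{1-r^2}}{\sqrt{p_0p_1}}\sum_k\sqrt{\det\sigma_k}\,\leq\,\sum_k\tr(T_kD\sigma_kD)=2(1-rr_0)
\]
for $0\leq r<1$. The infimum of $(1-rr_0)/\sqrt{1-r^2}$ over these $r$ is $\sqrt{1-r_0^2}$, which proves the lemma.
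\end{proof}

The following theorem is the first assertion of Theorem \ref{T:G}. Its case $d=2$ is Theorem \ref{T:qubit}.

\begin{theorem}\label{T:main}
If $d\geq2$ and $\rho$ is a positive operator on $\C^d\otimes\Hs_{B_1}\otimes\cdots\otimes\Hs_{B_n}$, then $\sum_\ell\G(\rho_{AB_\ell})^d\leq\G(\rho)^d$.
\end{theorem}

\begin{proof}
Suppose first that there are two partners and that $\rho=\psi\psi^*$. Choose the basis of $\C^d$ so that $\psi_A$ is diagonal. Then $\G(\rho)^d=d^d\,p_0p_1\cdots p_{d-1}$.

By Fischer's inequality, a positive matrix $\sigma$ satisfies $\det\sigma\leq\det\sigma^\circ\prod_{a\geq2}\sigma(a,a)$. Therefore, if $\psi_A=\sum_j\sigma_j$ with each $\sigma_j$ positive, H\"older's inequality with exponents $d/2,d,\dots,d$ gives
\[
\Big(\sum_j(\det\sigma_j)^{1/d}\Big)^d\leq\Big(\sum_j\sqrt{\det\sigma_j^\circ}\Big)^2\prod_{a\geq2}p_a .
\]
Apply this to the decompositions (\ref{decomp}) that come from Lemmas \ref{L:fc} and \ref{L:toeplitz}. The result is
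\[
\G(\rho_{AB})^d\leq d^df^2\prod_{a\geq2}p_a,
\qquad
\G(\rho_{AC})^d\leq d^d\,(p_0p_1-f^2)\prod_{a\geq2}p_a .
\]
The two right-hand sides add up to $\G(\rho)^d$.

Next, let $\rho$ be any positive operator, still with two partners, and let $\rho=\sum_i\rho^i$ be a decomposition into positive operators of rank one. Subadditivity and Minkowski's inequality give
\[
\big(\G(\rho_{AB})^d+\G(\rho_{AC})^d\big)^{1/d}
\leq\sum_i\big(\G(\rho^i_{AB})^d+\G(\rho^i_{AC})^d\big)^{1/d}
\leq\sum_i\G(\rho^i).
\]
Taking the infimum over all decompositions proves the case $n=2$.

For $n>2$, apply the case $n=2$ with $B=B_1$ and $C=B_2\cdots B_n$, and then apply induction to $\rho_{AC}$.
\end{proof}

Theorem \ref{T:qubit} is sharp, since the W-type states of qubits give equality in (\ref{ckw}) \cite{ckw,ov}. It also has a consequence for the ordinary negativity $N(\rho)=\|\rho^\Gamma\|_1-\tr\rho$, where $\Gamma$ denotes transposition on the focus. The extension of the He--Vidal inequality to more than two partners is left open in \cite{lyu}, and the next result settles it for a qubit focus.

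\begin{corollary}
If $\rho$ is a pure state on $\C^2\otimes\Hs_{B_1}\otimes\cdots\otimes\Hs_{B_n}$, then $\sum_\ell N(\rho_{AB_\ell})^2\leq N(\rho)^2$.
\end{corollary}

\begin{proof}
The function $N$ is subadditive and agrees with $\Con$ on positive operators of rank one. Hence $N(\rho_{AB_\ell})\leq\Con(\rho_{AB_\ell})$ and $N(\rho)=\Con(\rho)$, and Theorem \ref{T:qubit} applies.
\end{proof}

\section{The Kim--Das--Sanders Conjecture}\label{S:qutrit}

The counterexample is a perturbation of a state that gives equality in Theorem \ref{T:qubit}. In the unperturbed state each partner has the form $\C^2\otimes\C^4$, and optimal decompositions use only product vectors of that space. A third level of the focus is then coupled to the partners in such a way that product vectors remove too little of the new entanglement.

\subsection{The state}
A \emph{CAR pair} is a pair of matrices $c_1,c_2$ satisfying the canonical anticommutation relations
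\[
c_ic_j+c_jc_i=0,\qquad c_ic_j^*+c_j^*c_i=\delta_{ij}1 .
\]
An example on $\C^4$ with real entries is
\[
c_1=\begin{bmatrix}0&1\\0&0\end{bmatrix}\otimes\begin{bmatrix}1&0\\0&1\end{bmatrix},
\qquad
c_2=\begin{bmatrix}1&0\\0&-1\end{bmatrix}\otimes\begin{bmatrix}0&1\\0&0\end{bmatrix},
\]
and every CAR pair on $\C^4$ is unitarily equivalent to this one. Given a CAR pair on $\C^4$, let $E$ be the spectral projection of $c_1^*c_1+c_2^*c_2$ for the set $\{0,2\}$; it has rank two. On $\C^2\otimes\C^4$, define
\[
X=\sqrt2\begin{bmatrix}0&1\\0&0\end{bmatrix},
\qquad
Y=\begin{bmatrix}c_1&c_2\\-c_2^*&c_1^*\end{bmatrix},
\qquad
\Lambda=\frac{13}{20}\,Y^*Y+\frac15\,(1\otimes E).
\]
The matrices $1$, $X$, $Y$ are orthogonal in the Hilbert--Schmidt inner product, and each has squared norm $8$. Consequently $\tr\Lambda=6$. The counterexample will be the vector $\psi\in\C^3\otimes\C^8\otimes\C^8$ given by
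\begin{equation}\label{state}
M_0=1,\qquad M_1=\varepsilon X,\qquad M_2=\varepsilon\delta\,Y,
\end{equation}
where $\varepsilon=1/100$ and $\delta>0$ is small.

\subsection{An estimate on product vectors}

\begin{lemma}\label{L:product}
If $q\in\C^2$ and $v\in\C^4$ are unit vectors and $w=q\otimes v$, then
\[
\dist\big(Yw,\ \C^2\otimes v\big)\,\geq\,\langle w,\Lambda w\rangle .
\]
\end{lemma}

\begin{proof}
We have $Yw=e_0\otimes b_1v+e_1\otimes b_2v$, where
\[
b_1=q_0c_1+q_1c_2,\qquad b_2=q_1c_1^*-q_0c_2^* .
\]
Direct calculation shows that $b_1,b_2$ is a CAR pair and that $b_1^*b_1+b_2b_2^*=c_1^*c_1+c_2^*c_2$. The matrices $n_i=b_i^*b_i$ are commuting projections, and the last identity reads $n_1+1-n_2=c_1^*c_1+c_2^*c_2$. Thus $E$ is the spectral projection of $n_1+n_2$ for the eigenvalue $1$. In particular, $E\leq n_1+n_2$ and $E\leq2-n_1-n_2$.

Put $\mu=\langle v,(n_1+n_2)v\rangle=\|Yw\|^2$, so that $0\leq\mu\leq2$. The bounds on $E$ give
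\[
\langle w,\Lambda w\rangle\,\leq\,\lambda(\mu),
\qquad\mbox{where}\quad
\lambda(\mu)=\tfrac{13}{20}\mu+\tfrac15\min\{\mu,2-\mu\}.
\]

Let $H$ be the distance in the statement. Then $H^2=\mu-m^2$, where $m$ is the Euclidean norm of $(\langle v,b_1v\rangle,\langle v,b_2v\rangle)$. Choose a unit vector $(\alpha_1,\alpha_2)$ for which $b=\alpha_1b_1+\alpha_2b_2$ satisfies $\langle v,bv\rangle=m$. Since $b^2=0$ and $bb^*+b^*b=1$, we have $b=bb^*b$. If $\nu=\|bv\|^2$, then $\nu\leq\mu$ and
\[
m^2=|\langle bb^*v,bv\rangle|^2\leq(1-\nu)\nu .
\]

If $\mu\leq\frac12$, it follows that $m^2\leq\mu(1-\mu)$, and so $H\geq\mu\geq\lambda(\mu)$. If $\mu\geq\frac12$, it follows that $H\geq\sqrt{\mu-1/4}$. This last function is concave, whereas $\lambda$ is affine on $[\frac12,1]$ and on $[1,2]$. It is therefore enough to compare the two functions at $\mu=\frac12,1,2$, where
\[
\frac12>\frac{17}{40},\qquad\frac{\sqrt3}{2}>\frac{17}{20},\qquad\frac{\sqrt7}{2}>\frac{13}{10}.\qedhere
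\]
\end{proof}

\subsection{An estimate on all vectors}
Write $w\in\C^2\otimes\C^4$ as $w=e_0\otimes s+e_1\otimes t$, and define
\[
g_\delta(w)=\big\|\,[\,w\wedge Xw,\ \delta\,w\wedge Yw\,]\,\big\|_1 .
\]

\begin{lemma}\label{L:all}
For all sufficiently small $\delta>0$, every $w\in\C^2\otimes\C^4$ satisfies
\[
g_\delta(w)\,\geq\,\sqrt2\,\|t\|^2+\delta\Big(\langle w,\Lambda w\rangle-\frac1{40}\|w\|^2\Big).
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree two in $w$. If the lemma is false, then there are positive numbers $\delta_k\to0$ and unit vectors $w_k=e_0\otimes s_k+e_1\otimes t_k$ such that
\begin{equation}\label{bad}
\frac{g_{\delta_k}(w_k)-\sqrt2\,\|t_k\|^2}{\delta_k}\,<\,\langle w_k,\Lambda w_k\rangle-\frac1{40}.
\end{equation}
After passing to a subsequence, we may assume that $w_k\to w$ and that one of the two cases below occurs. In each case we show that the lower limit of the left side of (\ref{bad}) is at least $\langle w,\Lambda w\rangle$, which is a contradiction.

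\emph{Case 1: $\|t_k\|^2/\delta_k\to0$.} Then $w=e_0\otimes v$ for a unit vector $v$. The trace norm of a matrix is at least the norm of any column. Hence the lower limit is at least
\[
\|w\wedge Yw\|=\dist(Yw,\C w)\geq\dist(Yw,\C^2\otimes v),
\]
and Lemma \ref{L:product} applies.

\emph{Case 2: $t_k\neq0$ and $\delta_k/\|t_k\|^2$ is bounded.} Put
\[
v_k=t_k/\|t_k\|,\qquad\omega_k=(e_1\otimes v_k)\wedge(e_0\otimes v_k).
\]
We may assume that these unit vectors converge, to $v$ and $\omega$ respectively. Since $Xw_k=\sqrt2\,e_0\otimes t_k$,
\begin{equation}\label{wedge}
w_k\wedge Xw_k=\sqrt2\,\|t_k\|^2\,\omega_k+\sqrt2\,\|t_k\|\,(e_0\otimes s_k)\wedge(e_0\otimes v_k),
\end{equation}
and the two summands are orthogonal. By (\ref{bad}), the norm of this vector is at most $\sqrt2\,\|t_k\|^2+\|\Lambda\|\delta_k$. Squaring yields
\[
\|s_k\wedge v_k\|^2\leq\sqrt2\,\|\Lambda\|\,\delta_k+\frac{\|\Lambda\|^2\delta_k^2}{2\|t_k\|^2}\longrightarrow0 .
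\]
Therefore $w=q\otimes v$ for some unit vector $q\in\C^2$.

For any vectors $x,y$ and any unit vector $\omega'$, one has
\[
\|[x,y]\|_1\geq|\langle\omega',x\rangle|+\dist(y,\C\omega').
\]
Indeed, it suffices to pair $[x,y]$ with a suitable two-column isometry whose first column is a unimodular multiple of $\omega'$. By (\ref{wedge}), the left side of (\ref{bad}) is thus at least $\dist(w_k\wedge Yw_k,\C\omega_k)$, and this converges to $\dist(w\wedge Yw,\C\omega)$.

Write $Yw=q'\otimes v+y$, with $y\perp\C^2\otimes v$. Then $w\wedge(q'\otimes v)$ lies in $\C\omega$, while $w\wedge y$ is orthogonal to $\omega$ and has norm $\|y\|$. Hence
\[
\dist(w\wedge Yw,\C\omega)=\|y\|=\dist(Yw,\C^2\otimes v),
\]
and Lemma \ref{L:product} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{T:qutrit}}
Let $\psi$ be given by (\ref{state}), using a real CAR pair, and let $\rho=\psi\psi^*$. Since $\psi_A=8\diag(1,\varepsilon^2,\varepsilon^2\delta^2)$,
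\[
\Neg(\rho)=16\,\varepsilon\,(1+\delta+\varepsilon\delta).
\]

Fix $w\in\C^8$, and let $x_0,x_1,x_2$ be the singular values of $Z=[M_0w,M_1w,M_2w]$. The function that defines $\Neg$ takes the value
\[
2\sum_{a<b}x_ax_b=2\,\big\|\textstyle\bigwedge^2Z\big\|_1
\]
at $\xi(w)_A$. The columns of $\bigwedge^2Z$ are the vectors $M_aw\wedge M_bw$ with $a<b$. Deleting a column does not increase the trace norm, so this value is at least $2\varepsilon g_\delta(w)$. For all sufficiently small $\delta$, Lemmas \ref{L:all} and \ref{L:lower} now give
\begin{equation}\label{negbound}
\Neg(\rho_{AB})\,\geq\,2\varepsilon\Big(4\sqrt2+\delta\big(6-\tfrac15\big)\Big)=16\,\varepsilon\Big(\frac1{\sqrt2}+\frac{29}{40}\,\delta\Big).
\end{equation}

Let $J$ be the unitary that exchanges the two copies of $\C^4$. Because $c_1$ and $c_2$ are real,
\[
JX^tJ=X,\qquad JY^tJ=\begin{bmatrix}c_1&c_2^*\\-c_2&c_1^*\end{bmatrix}.
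\]
The last matrix is the matrix $Y$ associated with the CAR pair $c_1,c_2^*$. Therefore the bound (\ref{negbound}) also holds for $\Neg(\rho_{AC})$ when $\delta$ is sufficiently small. For such $\delta$,
\[
\big(\Neg(\rho_{AB})^2+\Neg(\rho_{AC})^2\big)^{1/2}\geq16\,\varepsilon\Big(1+\frac{29\sqrt2}{40}\,\delta\Big)>\Neg(\rho),
\]
because $29\sqrt2/40>1.02>1+\varepsilon$. Thus (\ref{kds}) fails.

Embedding the focus isometrically in $\C^d$ does not change $\Neg$, and so (\ref{kds}) fails for every $d\geq3$. For $d=2$ it holds by Theorem \ref{T:qubit}. \qed

\section{The Monogamy Exponent of the G-Concurrence}\label{S:exponent}

Random states are a familiar source of failures of monogamy in large dimensions \cite{lancien}. The estimate needed here is obtained by the method of Collins \cite{collins}, from two published results. Let $g_0,\dots,g_{d-1}$ be the canonical unitary generators of the reduced C$^*$-algebra of the free group of rank $d$.
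\begin{enumerate}
\item Haagerup's inequality \cite{haagerup} states that a linear combination of distinct reduced words of length $k$ has norm at most $k+1$ times the Euclidean norm of its coefficients.
\item The theorem of Collins and Male \cite{collins-male} states that if $U_0,\dots,U_{d-1}$ are independent Haar unitaries of size $m$, then almost surely $\|P(U_0,\dots,U_{d-1})\|\to\|P(g_0,\dots,g_{d-1})\|$ as $m\to\infty$, for every $*$-polynomial $P$.
\end{enumerate}

\begin{lemma}\label{L:free}
For every $d\geq2$ there are $m\geq d$ and $m\times m$ unitaries $U_0,\dots,U_{d-1}$ with the following property. For every unit vector $x\in\C^m$, each of the matrices
\[
S=[U_0x,\dots,U_{d-1}x]\quad\mbox{and}\quad S=[U_0^tx,\dots,U_{d-1}^tx]
\]
satisfies $\|S^*S-1\|_2\leq4$.
\end{lemma}

\begin{proof}
By (1) and (2), the limit of $\|\sum_{a\neq b}\gamma_{ab}U_a^*U_b\|$ is almost surely at most $3$ for every coefficient vector $\gamma$ of Euclidean norm one. These norms are $d$-Lipschitz functions of $\gamma$, so the convergence is uniform on the unit sphere. The same is true of the transposes, which are also independent Haar unitaries. Hence there is a realisation in which all of these norms are at most $4$. The matrix $S^*S-1$ has zero diagonal, and its other entries are $\langle x,U_a^*U_bx\rangle$, or the corresponding numbers for the transposes. The lemma follows by duality.
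\end{proof}

The matrices $S$ are close to isometries, but they may be singular, and a single zero eigenvalue makes a determinant vanish. This is remedied by adding a small border to each $U_a$.

\begin{proposition}\label{P:large}
For every $d\geq2$ there is a tripartite pure state $\rho$ with focus $\C^d$ such that $\G(\rho_{AB})$ and $\G(\rho_{AC})$ are both at least $1-200(\log d)/d$.
\end{proposition}

\begin{proof}
Take $U_a$ from Lemma \ref{L:free}, and let $\Hs_B=\Hs_C=\C^m\oplus(\C^d\otimes\C^m)$. For $w=x\oplus\sum_be_b\otimes y_b$, define
\[
M_aw=\big(U_ax+d^{-1/2}y_a\big)\oplus d^{-1/2}(e_a\otimes x).
\]
The corresponding vector $\psi$ has $\|\psi\|^2=m(d+2)$. The matrix $M_a^t$ has the same form as $M_a$, with $U_a^t$ in place of $U_a$. It is therefore enough to estimate the marginal on $AB$.

Put $S=[U_0x,\dots,U_{d-1}x]$ and $R=d^{-1/2}[y_0,\dots,y_{d-1}]$, and let $s_1,\dots,s_d$ be the singular values of $S+R$. The eigenvalues of $\xi(w)_A$ are $s_i^2+\|x\|^2/d$. With $L=4\log d$, we have
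\begin{equation}\label{log}
\log(s^2+1/d)\geq2(s-1)-L(s-1)^2\qquad(s\geq0).
\end{equation}
For $s\geq\frac12$ this follows from $\log s\geq(s-1)-(s-1)^2$ and $L\geq2$. For $s\leq\frac12$ the left side is at least $-\log d$, and the right side is at most $-L/4=-\log d$.

Suppose that $\|x\|=1$. The inequality $e^z\geq1+z$, together with (\ref{log}), gives
\[
d\,(\det\xi(w)_A)^{1/d}\geq d+\sum_i\log(s_i^2+1/d)\geq\|S+R\|_2^2-(L+1)\sum_i(s_i-1)^2 .
\]
Write $S=V|S|$ with $V$ an isometry. Then $\|S-V\|_2\leq\|S^*S-1\|_2\leq4$, and so
\[
\sum_i(s_i-1)^2=\|S+R\|_2^2-2\|S+R\|_1+d\leq\|S+R-V\|_2^2\leq32+2\|R\|_2^2 .
\]
By homogeneity and continuity, every $w$ satisfies
\[
d\,(\det\xi(w)_A)^{1/d}\geq\|S+R\|_2^2-(L+1)\big(32\|x\|^2+2\|R\|_2^2\big).
\]
The right side is a hermitian form in $w$ of trace $m(d+1)-34m(L+1)$. For $\rho=\psi\psi^*/\|\psi\|^2$, Lemma \ref{L:lower} now yields
\[
\G(\rho_{AB})\geq1-\frac{136\log d+35}{d+2}\geq1-\frac{200\log d}{d}.\qedhere
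\]
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{T:G}]
Let $d$ be so large that $r=1-200(\log d)/d$ exceeds $\frac12$. Suppose that (\ref{gmono}) holds for all states with an exponent $\alpha>0$ in place of $d$. Every state has $\G\leq1$, so Proposition \ref{P:large} gives $2r^\alpha\leq1$. Hence $\alpha>1$, and Bernoulli's inequality gives $\frac12\geq r^\alpha\geq1-\alpha(1-r)$. That is, $\alpha\geq d/(400\log d)$.
\end{proof}

\section{The Tangle}\label{S:tangle}

The inequality $\tau(\rho_{AB})+\tau(\rho_{AC})\leq\tau(\rho)$ holds on $\C^2\otimes\C^2\otimes\C^m$ for every $m$ \cite{ov}. The dimensions in Theorem \ref{T:tangle} are therefore the smallest possible for a qubit focus.

\begin{proof}[Proof of Theorem \ref{T:tangle}]
Writing $e_{aij}$ for $e_a\otimes e_i\otimes e_j$, let
\[
\psi=e_{000}+e_{001}+e_{010}+e_{102}+e_{120},\qquad\rho=\tfrac15\psi\psi^* .
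\]
Then $\psi_A=\diag(3,2)$, so $\tau(\rho)=24/25$. The vector $\psi$ is symmetric in the two partners, so $\tau(\rho_{AB})=\tau(\rho_{AC})$.

For $w=(z,x,y)\in\C^3$, put $u=x+z$. Then $M_0w=(u,z,0)$ and $M_1w=(y,0,z)$. The matrix $\xi(w)_A$ is the sum of $|z|^21$ and a positive matrix of rank at most one, and its eigenvalues are $|z|^2$ and $|z|^2+|u|^2+|y|^2$. If $h$ is the function that defines $\tau$, we claim that
\begin{equation}\label{minorant}
h(\xi(w)_A)\,\geq\,\tfrac74|z|^2+\operatorname{Re}(\bar zu)-\tfrac18|u|^2 .
\end{equation}
This is clear if $z=0$. Otherwise put $t=|u|/|z|$. Since $4\lambda\mu/(\lambda+\mu)$ increases with $\mu$,
\[
\frac{h(\xi(w)_A)}{|z|^2}\,\geq\,\frac{4(1+t^2)}{2+t^2}
=\frac74+t-\frac{t^2}8+\frac{(t^2-4t+2)^2}{8(2+t^2)},
\]
which proves (\ref{minorant}).

The right side of (\ref{minorant}) is a hermitian form in $(z,x,y)$ of trace $\frac74+1-\frac28=\frac52$. By Lemma \ref{L:lower}, $\tau(\rho_{AB})\geq\frac12$. Moreover, equality holds in (\ref{minorant}) at the three mutually orthogonal vectors $(1,1\pm\sqrt2,0)$ and $(0,0,1)$. Using their normalisations in (\ref{decomp}) gives $\tau(\rho_{AB})=\frac12$.
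\end{proof}

\section{Conclusion}

The CKW inequality for the squared concurrence requires only that the focus be a qubit. This requirement cannot be removed by passing to the convex-roof extended negativity, and once two partners are larger than qubits it matters that the square is taken after the convex roof. For a focus of dimension $d$, the G-concurrence obeys an inequality of the same form, with an exponent that is independent of the partners.

Two quantitative questions are not decided here. The least admissible exponent for the G-concurrence has been located only between a constant multiple of $d/\log d$ and $d$. Also, no claim is made that $8$ is the least dimension of the partners for which the Kim--Das--Sanders inequality can fail with a qutrit focus.

\end{document}
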